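\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newenvironment{preuve}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[Prescribed curvature on the product of unit spheres]{A short solution of the prescribed Gauss-Kronecker curvature problem on the product of unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\noindent
The search for convex hypersurfaces with a given Gauss-Kronecker curvature goes back to the Minkowski problem, for which we refer to S.Y. Cheng and S.T. Yau [CY]. V.I. Oliker [O] treated closed hypersurfaces whose curvature is a given function of position. Graphs over convex Euclidean domains are covered by the work of L.A. Caffarelli, L. Nirenberg and J. Spruck [CNS], and radial graphs over spherical domains by that of B. Guan and J. Spruck [GS]. Z. Wang [W] posed a problem of this type on a product of two spheres and solved it on a class of subdomains. We give a short proof of his main theorem, which uses only linear elliptic theory.

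Let $m,n\geq1$, and regard $S^{m+n+1}$ as the unit sphere of $\R^{m+1}\oplus\R^{n+1}$. A smooth function $u$ on a subset of $S^m\times S^n$ determines the map
\begin{equation}\label{X}
X(x,y)=\frac{e^{u}x+y}{(1+e^{2u})^{1/2}}\ \in\ S^{m+n+1}.
\end{equation}
Normalizing the two components of $X$ gives back $x$ and $y$, so $X$ is always an embedding. As in [W], its image is called strictly convex if the second fundamental form is definite, and we orient it so that this form is positive. Wang observed that this never happens on the whole of $S^m\times S^n$, and he introduced the following domains.

\begin{dfn}(PHC-domains)
For $m>n$, a PHC-domain is a product $\Omega=\Omega_x\times S^n$, where $\Omega_x\subset S^m$ is a domain which lies in a hemisphere and has a smooth boundary with positive definite second fundamental form. For $m<n$, the two spheres exchange their roles.
\end{dfn}

The main result of [W] is the following.

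\begin{thm}\label{main}
Let $\Omega\subset S^m\times S^n$ be a PHC-domain and let $K$ be a smooth positive function on $\bar\Omega$. Then there is $u\in C^\infty(\bar\Omega)$ such that \eqref{X} embeds $\bar\Omega$ onto a compact, smooth, strictly convex hypersurface with boundary in $S^{m+n+1}$, whose Gauss-Kronecker curvature at $X(x,y)$ is $K(x,y)$.
\end{thm}

The curvature condition is an equation of Monge-Amp\`ere type. In [W] it is supplemented with suitable Dirichlet data and solved by the continuity method. That requires a subsolution, gradient estimates, second derivative estimates in the interior and on the boundary, and the Evans-Krylov theorem. Related Dirichlet problems were later treated, also by a priori estimates, in [JTY] and [S].

Theorem \ref{main} prescribes no boundary values, and our proof exploits this freedom. We look for a very thin tube around $\{0\}\times S^n$, for which the equation is nearly degenerate in one direction $t$. After a rescaling, the equation becomes a small perturbation of the ordinary differential equation $w_{tt}=K$. We integrate the latter and remove the error by the contraction principle. None of the nonlinear estimates listed above is needed. The Dirichlet theorem of [W] (Theorem 1.2 there) is neither used nor reproved here.

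The device of perturbing a degenerate quadratic polynomial and rescaling comes from the local solvability theory of C.S. Lin [L] and of J. Hong and C. Zuily [HZ]; see also [TWX]. Those papers work near a point, whereas our scaling keeps the whole domain. Fixed point arguments on thin tubes were used for constant mean curvature by F. Mahmoudi, R. Mazzeo and F. Pacard [MP], [MMP]. The observation that, for $m>n$, making $u$ very negative makes the right hand side of the equation small is Wang's; he uses it to build his subsolution.

The method does not need a convex domain, and gives

\begin{thm}\label{general}
Let $m>n$, let $D$ be a compact subset of an open hemisphere of $S^m$, and let $K$ be smooth and positive near $D\times S^n$. Then there is a smooth function $u$ near $D\times S^n$ for which the hypersurface \eqref{X} is strictly convex and has Gauss-Kronecker curvature $K$.
\end{thm}

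This implies Theorem \ref{main}. For $m>n$, take $D=\bar\Omega_x$ and extend $K$ smoothly to a neighborhood of $\bar\Omega$. (That $\bar\Omega_x$ lies in an \emph{open} hemisphere is taken for granted in [W]; we check it in Remark \ref{hemi}.) For $m<n$, note that \eqref{X} is invariant under exchanging $x$ with $y$ and $u$ with $-u$.

In Section 2 we derive the equation and rescale it. Section 3 contains the estimates for the linear part and for the error terms. Section 4 completes the proof of Theorem \ref{general}.

\section{Equation and rescaling}\noindent
From now on $m>n$ and $N=m+n$. The indices $i,j$ run from $1$ to $m$, the indices $a,b$ from $m+1$ to $N$, and $A,B$ from $1$ to $N$. After a rotation, we parametrize the hemisphere by $z\in\R^m$ and change the unknown from $u$ to $\varphi$:
\[
x=\frac{(1,z)}{(1+|z|^2)^{1/2}},\qquad u=\varphi+\frac12\ln(1+|z|^2).
\]
Let $\nabla$ be the connection of the product metric $|dz|^2+g_{S^n}$ on $\R^m\times S^n$, and let $\{e_i,e_a\}$ be a local orthonormal frame. We write $D_z,D_y$ for the partial gradients and $d_z,d_y$ for the partial differentials. Put
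\begin{align}
M(\varphi)&=\nabla^2\varphi-d_z\varphi\otimes d_z\varphi+d_y\varphi\otimes d_y\varphi+g_{S^n},\label{M}\\
Q&=\frac{(1+z\cdot D_z\varphi)^2+|D_z\varphi|^2+e^{2\varphi}(1+|D_y\varphi|^2)}{1+e^{2\varphi}(1+|z|^2)}.\label{Q}
\end{align}
The next lemma is the curvature formula of [W] in these coordinates.

\begin{lem}\label{curv}
If $M(\varphi)$ is positive definite and
\begin{equation}\label{eq}
\det M(\varphi)=K\,e^{(m-n)\varphi}\,Q^{(N+2)/2},
\end{equation}
then the hypersurface \eqref{X} is strictly convex and has Gauss-Kronecker curvature $K$.
\end{lem}

\begin{preuve}
Let $r=e^{-\varphi}$. Then $X=Z/|Z|$, where $Z=(1,z,ry)\in\R\times\R^m\times\R^{n+1}$, and
\[
Z_i=(0,e_i,-r\varphi_iy),\qquad Z_a=(0,0,re_a-r\varphi_ay).
\]
The vector
\[
\nu=\big(r(1+z\cdot D_z\varphi),\ -rD_z\varphi,\ -y-D_y\varphi\big)
\]
is orthogonal to $Z$ and to all $Z_A$, and $|\nu|^2/|Z|^2=Q$. Only the last component of $Z_{AB}$ is nonzero, and it equals
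\[
r\big[(\varphi_A\varphi_B-\varphi_{AB})y-\varphi_Ay_B-\varphi_By_A+y_{AB}\big].
\]
Since $y_i=0$, $y_a=e_a$ and $y_{ab}=-\delta_{ab}y$, we get $\langle Z_{AB},\nu\rangle=rM(\varphi)_{AB}$. So the second fundamental form of $X$ along $\nu/|\nu|$ is
\[
h=\frac{r}{|Z||\nu|}\,M(\varphi).
\]
The vectors $Z,Z_1,\dots,Z_N$ lie in $\nu^\perp$. The orthogonal projection from $\nu^\perp$ to $(0,0,y)^\perp$ multiplies volumes by $1/|\nu|$. It sends these vectors to $(1,z,0)$, $(0,e_i,0)$, $(0,0,re_a)$, which span the volume $r^n$. Hence the induced metric $g$ of $X$ satisfies
\[
(\det g)^{1/2}=\frac{|Z\wedge Z_1\wedge\dots\wedge Z_N|}{|Z|^{N+1}}=\frac{r^n|\nu|}{|Z|^{N+1}}.
\]
Therefore $\det h/\det g=r^{m-n}Q^{-(N+2)/2}\det M(\varphi)=K$.
\end{preuve}

Write $z=(t,\xi)\in\R\times\R^{m-1}$, and fix $R$ such that $D$ lies in the cube $U=(-R,R)^m$. For small $\ep>0$ we seek a solution of the form
\begin{equation}\label{ansatz}
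\varphi=\ln\delta+\sigma,\qquad \sigma=\frac{\ep^2}{2}|\xi|^2+\ep^4w,\qquad \delta^{m-n}=\ep^{2m+2}.
\end{equation}
Since $m>n$, we have $\delta\leq\ep^2$. Introduce
\[
P=\ep^{-2}|d\xi|^2+\ep^{-4}g_{S^n},\qquad g_\ep=dt^2+P,\qquad \theta=\xi\cdot d\xi+\ep^2dw .
\]
The metric $g_\ep$ has the same connection $\nabla$ for every $\ep$. Let $\theta_z,\theta_y$ be the two parts of $\theta$. Since $d\varphi=\ep^2\theta$, formula \eqref{M} gives
\begin{equation}\label{scaledM}
\ep^{-4}M(\varphi)=P+\nabla^2w-\theta_z\otimes\theta_z+\theta_y\otimes\theta_y .
\end{equation}
If $\det_\ep$ denotes the determinant with respect to $g_\ep$, then
\[
\det M(\varphi)=\ep^{4N-2(m-1)-4n}\,{\det}_\ep\big(\ep^{-4}M(\varphi)\big)=\delta^{m-n}\,{\det}_\ep\big(\ep^{-4}M(\varphi)\big).
\]
Thus \eqref{eq} is equivalent to
\begin{equation}\label{scaled}
{\det}_\ep\big(P+\nabla^2w-\theta_z\otimes\theta_z+\theta_y\otimes\theta_y\big)=K\,e^{(m-n)\sigma}Q^{(N+2)/2},
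\end{equation}
where $Q$ is given by \eqref{Q} with $d\varphi=\ep^2\theta$ and $e^\varphi=\delta e^\sigma$.

To avoid a lateral boundary, we regard $U\times S^n$ as a subset of the compact manifold
\[
\Sigma=[-R,R]\times(\R/4R\mathbb{Z})^{m-1}\times S^n,\qquad \partial\Sigma=\{t=\pm R\}.
\]
Using a cutoff function, we replace $K$ by a smooth positive function on $\Sigma$ which agrees with it near $D\times S^n$. The variable $\xi$ also appears explicitly as a coefficient in $\sigma$, $\theta$ and $Q$. There we replace it by a fixed smooth periodic map $\zeta(\xi)$ which equals $\xi$ on $[-R,R]^{m-1}$. For instance, $\theta=\zeta\cdot d\xi+\ep^2dw$. Now \eqref{scaled} is an equation on $\Sigma$, and it still has its original form on $U\times S^n$.

Finally, we solve $(w_0)_{tt}=K$ by
\[
w_0(t,\xi,y)=\int_0^t(t-s)K(s,\xi,y)\,ds,
\]
and set $w=w_0+v$. With the notation
\begin{align*}
H&=K\,dt^2+P,\\
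E(v)&=(\nabla^2w_0-K\,dt^2)-\theta_z\otimes\theta_z+\theta_y\otimes\theta_y,\\
\beta(v)&=e^{(m-n)\sigma}Q^{(N+2)/2}-1,
\end{align*}
equation \eqref{scaled} reads
\begin{equation}\label{final}
{\det}_\ep\big(H+\nabla^2v+E(v)\big)=K\,(1+\beta(v)).
\end{equation}
In a $g_\ep$-orthonormal frame starting with $\partial_t$, we have $H=\operatorname{diag}(K,1,\dots,1)$. In particular $\det_\ep H=K$.

\section{$C^0$ and $C^{2,\alpha}$ estimates}\noindent
Fix $0<\alpha<1$. Below, $\ep$ is small and all constants $C$ are independent of $\ep$.

We use the H\"older norms of the metric $g_\ep$, which can be described as follows. Let $G_s=[-R,R]\times\bar B_s$, where $B_s$ is the ball of radius $s$ in $\R^{m-1}\times\R^n$. For each $(\xi_0,y_0)$ and each isometry $\R^n\cong T_{y_0}S^n$, consider the chart
\begin{equation}\label{chart}
G_2\ni(t,\xi',\eta)\longmapsto\big(t,\ \xi_0+\ep\xi',\ \exp_{y_0}(\ep^2\eta)\big)\in\Sigma .
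\end{equation}
For a function or a tensor, $\|\cdot\|_{k,\alpha}$ is the supremum over these charts of the $C^{k,\alpha}(G_2)$ norms of its components. As $\ep\to0$, the metric $g_\ep$ converges smoothly to the Euclidean metric in these charts, and the changes of chart stay bounded in every $C^k$. So using $G_1$ instead of $G_2$ gives uniformly equivalent norms. For the same reason, the usual product inequalities and the bound $\|\nabla^jv\|_{0,\alpha}\leq C\|v\|_{2,\alpha}$, $j\leq2$, hold uniformly in $\ep$.

In the chart \eqref{chart}, every $\xi$ or $y$ index produces a factor $\ep$ or $\ep^2$. This has the following consequence.

\medskip
\noindent$(*)$ \emph{A smooth function or covariant tensor on $\Sigma$ which does not depend on $\ep$ has bounded norms. If the tensor has no component along $dt\otimes\dots\otimes dt$, its norms are at most $C\ep$.}
\medskip

The linear part of \eqref{final} is the operator
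\[
Lv=\tr_H\nabla^2v=K^{-1}v_{tt}+\ep^2\Delta_\xi v+\ep^4\Delta_yv .
\]
We need two classical facts about an elliptic operator $L$ with smooth coefficients and no term of order zero.

\smallskip
\noindent(a) On a compact connected manifold with nonempty smooth boundary, $Lv=f$ has, for every $f\in C^\alpha$, a unique solution $v\in C^{2,\alpha}$ which vanishes on the boundary. (This is the version for manifolds of [GT, Theorem 6.14].)

\smallskip
\noindent(b) If $v\in C^{2,\alpha}(G_2)$ vanishes for $t=\pm R$, then
\[
\|v\|_{C^{2,\alpha}(G_1)}\leq C\big(\|Lv\|_{C^\alpha(G_2)}+\|v\|_{C^0(G_2)}\big),
\]
where $C$ depends only on $N,R,\alpha$, the ellipticity constant and the $C^\alpha$ norms of the coefficients [GT, Corollaries 6.3 and 6.7].

\begin{prop}\label{linear}
For $f\in C^\alpha(\Sigma)$, let $v=L^{-1}f$ be the solution of $Lv=f$, $v|_{\partial\Sigma}=0$, given by {\rm(a)}. Then $\|v\|_{2,\alpha}\leq C\|f\|_{0,\alpha}$.
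\end{prop}

\begin{preuve}
We have $L(R^2-t^2)=-2/K$ for every $\ep$. So the maximum principle gives
\[
|v|\leq\tfrac12(R^2-t^2)\,\max K\,\max|f| .
\]
In the charts \eqref{chart}, $L$ is uniformly elliptic and, by $(*)$, has uniformly bounded $C^\alpha$ coefficients. Apply (b) in every chart.
\end{preuve}

\begin{lem}\label{error}
If $\|v\|_{2,\alpha}\leq1$ and $\|v'\|_{2,\alpha}\leq1$, then
\begin{align*}
\|E(v)\|_{0,\alpha}+\|\beta(v)\|_{0,\alpha}&\leq C\ep,\\
\|E(v)-E(v')\|_{0,\alpha}+\|\beta(v)-\beta(v')\|_{0,\alpha}&\leq C\ep\|v-v'\|_{2,\alpha}.
\end{align*}
\end{lem}

\begin{preuve}
Call a map from the unit ball of $C^{2,\alpha}$ to $C^\alpha$ \emph{small} if its values and its Lipschitz constant are bounded by $C\ep$. Sums and products of small maps are small. If $p(v)$ is small and $F(z,p)$ is a fixed function, smooth near $p=0$, with $F(z,0)=0$, then $F(z,p(v))$ is small.

By $(*)$, the norm $\|w_0\|_{2,\alpha}$ is bounded, and the tensors $\nabla^2w_0-K\,dt^2$ and $\zeta\cdot d\xi$ are small. Hence $\theta$ is small, and so is $E$.

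The quantities entering $\beta$ are $\delta$, $\sigma$ and, in the chart \eqref{chart},
\[
D_z\varphi=\big(\ep^4w_t,\ \ep^2\zeta+\ep^3D_{\xi'}w\big),\qquad |D_y\varphi|^2=\ep^4|d_yw|^2_{g_\ep}.
\]
All four are small. By \eqref{Q}, $\beta$ is a fixed smooth function of these four quantities and of $z=(t,\zeta)$, and it vanishes when all four vanish. So $\beta$ is small.
\end{preuve}

\section{Existence of the solution}\noindent
We now prove Theorem \ref{general}. For a symmetric $2$-tensor $S$, expand
\[
{\det}_\ep(H+S)=K\big(1+\tr_HS+q(S)\big),
\]
where $q(S)$ is the sum of the principal minors of $H^{-1}S$ of orders $2,\dots,N$. The polynomial $q$ has no constant or linear term, and its coefficients are bounded in $C^\alpha$. So for $S,S'$ in a bounded set,
\begin{equation}\label{quad}
\|q(S)-q(S')\|_{0,\alpha}\leq C\big(\|S\|_{0,\alpha}+\|S'\|_{0,\alpha}\big)\|S-S'\|_{0,\alpha}.
\end{equation}
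Equation \eqref{final} is the same as $Lv=T(v)$, where
\[
T(v)=\beta(v)-\tr_HE(v)-q\big(\nabla^2v+E(v)\big).
\]
Let $\mathcal B$ be the set of $v\in C^{2,\alpha}(\Sigma)$ with $v|_{\partial\Sigma}=0$ and $\|v\|_{2,\alpha}\leq\ep^{1/2}$. For $v,v'\in\mathcal B$, Proposition \ref{linear}, Lemma \ref{error} and \eqref{quad} give
\[
\|L^{-1}T(v)\|_{2,\alpha}\leq C\ep,\qquad
\|L^{-1}T(v)-L^{-1}T(v')\|_{2,\alpha}\leq C\ep^{1/2}\|v-v'\|_{2,\alpha}.
\]
For small $\ep$, the map $L^{-1}T$ is therefore a contraction of $\mathcal B$ into itself. Its fixed point $v$ solves \eqref{final}, and
\[
H+\nabla^2v+E(v)\ \geq\ \big(\min\{1,\min K\}-C\ep\big)\,g_\ep\ >\ 0 .
\]
Thus \eqref{final} is elliptic at $v$. A $C^2$ solution of a smooth second order equation, which is elliptic at that solution, is smooth [GT, Lemma 17.16]. So $v$ is smooth in the interior of $\Sigma$.

On $U\times S^n$, define $\varphi$ by \eqref{ansatz} with $w=w_0+v$. It is smooth and solves \eqref{eq}, and $M(\varphi)$ is positive definite by \eqref{scaledM}. Lemma \ref{curv} now gives Theorem \ref{general}.\hfill$\square$

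\medskip
The last two remarks use the Tietze-Nakajima theorem [V]: a closed, connected, locally convex subset of a Euclidean space is convex.

\begin{rem}\label{hemi}\rm
For a PHC-domain with $m>n$, the set $\bar\Omega_x$ lies in an open hemisphere. Indeed, $\Omega_x$ is open, so it lies in an open hemisphere. The closure of its image in the $z$-coordinates is connected and locally convex, hence convex. So the cone over $\bar\Omega_x$ is a closed convex cone. If it contained a line, it would be invariant under translations along that line. Then $\partial\Omega_x$, which has dimension $m-1\geq1$, would contain an arc of a great circle, contrary to the positivity of its second fundamental form. A closed convex cone containing no line lies, apart from its vertex, in an open half-space. This completes the deduction of Theorem \ref{main}.
\end{rem}

\begin{rem}\rm
The hypersurface is also convex in the global sense. Let $U'\subset U$ be a closed cube containing $D$. The set of points $(1,z,sy)$ with $z\in U'$, $y\in S^n$ and $0\leq s\leq e^{-\varphi(z,y)}$ is compact and connected, and it is locally convex because $M(\varphi)>0$. Its central projection is therefore a convex body in $S^{m+n+1}$, and $X(D\times S^n)$ lies on the boundary of this body.
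\end{rem}

\end{document}
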